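\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{{\bf k}}
\newcommand{\bc}{{\bf c}}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title{The chromatic index of random lifts\\and factorisations of lifted hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a fixed connected graph $G$ of maximum degree $\Delta\ge3$, a random $n$-lift of $G$ has chromatic index $\Delta$ with high probability, unless it is regular of odd order. For regular $G$ we also find the limiting distributions of the numbers of perfect matchings and of 1-factorisations. For perfect matchings this settles the problem left open by Greenhill, Janson and Ruci\'nski, who obtained the second moment for two base graphs. Lifts of an $r$-regular $s$-uniform hypergraph, $r\ge3$, obey a dichotomy. If $(r!)^s>r^{r(s-1)}$ then divisibility is the only obstruction to factorising a random lift. Otherwise, with high probability, the lift can be factorised only if the base can. The proofs apply an entropy inequality of Bristiel and Caputo at each vertex of the base, and then use small-subgraph conditioning.
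\end{abstract}

\section{Introduction}
A random $r$-regular graph of even order, $r\ge3$, has a proper edge colouring with $r$ colours with high probability (w.h.p.). This is due to Robinson and Wormald \cite{RW}, see also \cite{J,MRRW}. In this paper we determine the chromatic index $\chi'$ of the random lifts of Amit and Linial \cite{AL}. Our graphs may have parallel edges, but not loops. The random $n$-lift $L_n(G)$ of $G=(V,E)$ has $n$ copies of each vertex and, independently for each edge of $G$, a uniform perfect matching between the copies of its two ends.

\begin{theorem}\label{thm:main}
Let $G$ be a fixed connected graph of maximum degree $\Delta\ge3$. Then w.h.p., as $n\to\infty$,
\[
\chi'(L_n(G))=\begin{cases}\Delta+1&\text{if $G$ is regular and $n|V|$ is odd,}\\ \Delta&\text{otherwise.}\end{cases}
\]
\end{theorem}

An edge colouring of $G$ lifts, so the theorem has content when $\chi'(G)>\Delta$. Examples are $K_5$, the Petersen graph and all regular graphs without a perfect matching. The assumption $\Delta\ge3$ is needed, since a random lift of an odd cycle w.h.p.\ contains an odd cycle.

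Amit, Linial and Matou\v sek \cite{ALM} studied vertex colourings of $L_n(G)$, and Linial and Rozenman \cite{LR} proved a zero-one law for the existence of one perfect matching. The latter cannot be iterated, because deleting a perfect matching does not in general leave a lift. Ferber and Jain \cite{FJ} factorise strong spectral expanders of large degree, but a lift inherits the eigenvalues of its base. To our knowledge the typical chromatic index was not known even for lifts of $K_5$.

We prove Theorem \ref{thm:main} through a result on hypergraphs. From now on $G=(V,E)$ is a fixed hypergraph whose edges are nonempty subsets of $V$, possibly repeated. An \emph{incidence} is a pair $(v,e)$ with $v\in e$. Choose independent uniform permutations $\phi_{v,e}$ of $[n]$, one for each incidence, and write $P_n$ for their joint law. The lift $L_n(G)$ has vertex set $V\times[n]$ and edges indexed by $E\times[n]$, where edge $(e,j)$ is $\{(v,\phi_{v,e}(j)):v\in e\}$. For graphs this is the model above.

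A \emph{factorisation} is a partition of the edges into perfect matchings. Call $n$ \emph{admissible} if there are integers $x_e$, of either sign, with
\begin{equation}\label{eq:adm}
\sum_{e\ni v}x_e=n\qquad\text{for all }v\in V.
\end{equation}
This is necessary for an $n$-lift to have a perfect matching, as we see by counting the matching edges over each $e$. If $G$ is $r$-regular then every multiple of $r$ is admissible. Put
\[
a_r=\frac{r\log r}{\log(r!)},\qquad b_r=1+\frac{(r-1)\log(r/(r-1))}{\log r}.
\]

\begin{theorem}\label{thm:hyper}
Let $G$ be $r$-regular and $s$-uniform, where $r\ge3$ and $s\ge2$. Let $n\to\infty$ through admissible values.
\begin{enumerate}
\item[(a)] If $a_r<s/(s-1)$ then w.h.p.\ $L_n(G)$ has a factorisation.
\item[(b)] If $a_r>s/(s-1)$ then w.h.p.\ $L_n(G)$ has a factorisation if and only if $G$ has one.
\end{enumerate}
Both statements also hold with ``perfect matching'' in place of ``factorisation'' and $b_r$ in place of $a_r$.
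\end{theorem}

There is no boundary case. Equality would mean $(r!)^s=r^{r(s-1)}$ or $(r-1)^{(r-1)(s-1)}=r^{(r-1)(s-1)-1}$ respectively, and a prime factor of $r-1$ divides only one side. For the uniform random regular hypergraph, the condition on $b_r$ is that of Cooper, Frieze, Molloy and Reed \cite{CFMR}, and the condition on $a_r$ is that of Frieze and P\'erez-Gim\'enez \cite{FP}.

Greenhill, Janson and Ruci\'nski \cite{GJR} studied the limiting distribution of the number of perfect matchings of $L_n(G)$ when $G$ is a graph. For regular $G$ they found the expectation and the effect of short cycles. They completed the second moment calculation for only two base graphs, one being $K_4$. Our last theorem covers every regular graph of degree at least 3.

Let $G$ be $r$-regular and let $\bk=(k_1,\ldots,k_t)$, $t\ge2$, be positive integers with sum $r$. A \emph{$\bk$-colouring} gives each edge a colour from $[t]$ so that every vertex lies in exactly $k_i$ edges of colour $i$. Let $Z$ count the $\bk$-colourings of $L_n(G)$. Thus $Z$ counts ordered factorisations when $\bk=(1,\ldots,1)$ and perfect matchings when $\bk=(1,r-1)$. Put $\gamma=b_r$ if $\bk=(1,r-1)$, and $\gamma=a_r$ otherwise.

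Let $J_V$ and $J_E$ be the $0/1$ matrices, indexed by incidences, with a one when two incidences have the same vertex, respectively the same edge. Define
\begin{equation}\label{eq:B}
B=(J_V-I)(J_E-I),\qquad \lambda_\ell=\frac{\tr B^\ell}{2\ell},\qquad \delta_\ell=(t-1)\left(\frac{-1}{r-1}\right)^{\ell}.
\end{equation}
For a graph, $B$ is the non-backtracking matrix.

\begin{theorem}\label{thm:law}
Let $r\ge3$, $s\ge2$, and let $G$ be $r$-regular with all edges of size at most $s$. Suppose that $G$ is $s$-uniform or that $\bk=(1,\ldots,1)$. Suppose also that
\begin{equation}\label{eq:condition}
\eta:=1-\frac{s-1}{s}\,\gamma>0.
\end{equation}
Then, as $n\to\infty$ through admissible values,
\[
\frac{Z}{\E Z}\xrightarrow{\ d\ }W=\prod_{\ell\ge2}(1+\delta_\ell)^{\xi_\ell}e^{-\lambda_\ell\delta_\ell},
\]
where the $\xi_\ell$ are independent Poisson variables with means $\lambda_\ell$. We have $W>0$ almost surely, and so $Z>0$ w.h.p. Furthermore, $P_n$ is mutually contiguous to the law of the lift in a uniformly chosen $\bk$-coloured lift.
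\end{theorem}

Condition \eqref{eq:condition} always holds when $s=2$. Indeed, for $r\ge3$ we have $(r!)^2=\prod_{i=1}^r i(r+1-i)>r^r$ and $(r-1)\log(r/(r-1))<1<\log r$. In general, \eqref{eq:condition} implies
\begin{equation}\label{eq:sr}
s<r.
\end{equation}
This is because $\gamma\ge r/(r-1)$, which follows from $r!\le r^{r-1}$ for $a_r$, and from Bernoulli's inequality $(1+\frac1{r-1})^{(r-1)^2}\ge r$ for $b_r$.

The main difficulty is a maximisation with one probability distribution for each vertex of $G$. We bound it vertex by vertex, using the inequality of Bristiel and Caputo \cite{BC} and its tensor square. The use of this inequality in a second moment for factorisations is due to Frieze and P\'erez-Gim\'enez \cite{FP}. Panagiotou and Pasch \cite{PP} had earlier linked second moments of this kind to relative entropy inequalities.

\paragraph{Use of AI} The proofs and the text of this paper were produced by an AI system.

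\section{Types and the change of measure}\label{sec:types}
Throughout Sections \ref{sec:types}--\ref{sec:cycles} we make the assumptions of Theorem \ref{thm:law}. Implied constants depend only on $G$, $s$ and $\bk$.

Let $\Omega$ be the set of words $\omega\in[t]^r$ in which each letter $i$ occurs $k_i$ times. Let $K=|\Omega|$ and let $u$ be the uniform distribution on $\Omega$. Under $u$, each letter $\omega_j$ has distribution $\nu=\bk/r$. For a vector $p$ indexed by $\Omega$, write $p_{(j)}$ for its $j$th marginal,
\[
p_{(j)}(i)=\sum_{\omega:\,\omega_j=i}p(\omega).
\]
If $p$ is indexed by $\Omega^2$ then $p_{(j)}$ denotes its marginal on $(\omega_j,\omega'_j)\in[t]^2$.

Write $H$ for entropy and $D$ for relative entropy. We use two known inequalities. Every random permutation $\sigma$ of $[r]$ and every probability vector $x=(x_1,\ldots,x_r)$ satisfy
\begin{equation}\label{eq:BC}
\sum_{j=1}^rH(\sigma(j))\ge a_rH(\sigma),\qquad \sum_{j=1}^rH(x_j,1-x_j)\ge b_rH(x).
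\end{equation}
The first is \cite[(4.13)]{BC}. Both are proved in \cite[Appendix B]{FP}, the second being a rearrangement of Claim 10 there. In the appendix we deduce that
\begin{align}
\sum_{j=1}^rD(p_{(j)}\Vert\nu)&\le\gamma D(p\Vert u)&&\text{for every distribution $p$ on $\Omega$},\label{eq:ent1}\\
\sum_{j=1}^rD(p_{(j)}\Vert\nu\otimes\nu)&\le\gamma D(p\Vert u\otimes u)&&\text{for every distribution $p$ on $\Omega^2$}.\label{eq:ent2}
\end{align}

List the edges at each $v\in V$ as $e_1(v),\ldots,e_r(v)$. A family of vectors $p=((p^v)_{v\in V},(p^e)_{e\in E})$ is \emph{consistent} if $p^v_{(j)}=p^{e_j(v)}$ for all $v,j$. For a consistent family of distributions on $\Omega$ and $[t]$, put
\[
\Phi_1(p)=\sum_vD(p^v\Vert u)-\sum_e(|e|-1)D(p^e\Vert\nu).
\]
Define $\Phi_2$ in the same way for distributions on $\Omega^2$ and $[t]^2$, using $u\otimes u$ and $\nu\otimes\nu$. We have $|e|-1\le\frac{s-1}{s}|e|$, and each $e$ occurs $|e|$ times as $e_j(v)$. Summing \eqref{eq:ent1} and \eqref{eq:ent2} over $v$ therefore gives
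\begin{equation}\label{eq:Phi}
\Phi_1(p)\ge\eta\sum_vD(p^v\Vert u),\qquad \Phi_2(p)\ge\eta\sum_vD(p^v\Vert u\otimes u).
\end{equation}

A $\bk$-colouring of the lift gives each copy of $v$ a word in $\Omega$, namely the colours of its edges over $e_1(v),\ldots,e_r(v)$. Let $c^v(\omega)$ count the copies of $v$ with word $\omega$, and let $c^e(i)$ count the copies of $e$ with colour $i$. Then $\bc=((c^v),(c^e))$ is a consistent family of nonnegative integer vectors, each with sum $n$. We call any such family a \emph{type}. There are $n^{O(1)}$ types. Let $Z_\bc$ count the colourings of type $\bc$.

Given an assignment of words and colours with these counts, the permutation $\phi_{v,e}$ respects the colours with probability $\binom n{c^e}^{-1}$, where $\binom nc$ is the multinomial coefficient. Hence, with $p=\bc/n$,
\begin{equation}\label{eq:first}
\E Z_\bc=\prod_v\binom n{c^v}\prod_e\binom n{c^e}^{1-|e|}
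=\exp\Big\{n\sum_vH(p^v)-n\sum_e(|e|-1)H(p^e)+O(\log n)\Big\}.
\end{equation}
Call $\bc$ \emph{central} if $\|c^v/n-u\|_1\le n^{-2/5}$ for every $v$.

\begin{lemma}\label{lem:central}
As $n\to\infty$ through admissible values, the types that are not central contribute $o(\E Z)$ to $\E Z$.
\end{lemma}
\begin{proof}
We have $H(p^v)=\log K-D(p^v\Vert u)$ and $H(p^e)=-D(p^e\Vert\nu)-\sum_ip^e(i)\log\nu(i)$. The quantity
\[
\sum_e(|e|-1)\sum_ip^e(i)\log\nu(i)
\]
does not depend on $p$. If $\bk=(1,\ldots,1)$ this is because $\nu$ is constant. If $G$ is $s$-uniform it is because $s\sum_ep^e=\sum_{v,j}p^v_{(j)}=|V|\bk$. So there is a constant $\beta$ such that
\[
\E Z_\bc=\exp\{n\beta-n\Phi_1(\bc/n)+O(\log n)\}.
\]
By \eqref{eq:Phi} and Pinsker's inequality, the types that are not central contribute at most $n^{O(1)}e^{n\beta-\eta n^{1/5}/2}$. The next claim gives a type with $\Phi_1(\bc/n)=O(n^{-2})$. It shows that $\E Z\ge n^{-O(1)}e^{n\beta}$, which proves the lemma.

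\begin{claim}\label{cl:type}
For large admissible $n$ there is a type with $c^v=nu+O(1)$ for all $v$.
\end{claim}
{\em Proof of Claim \ref{cl:type}}\\
It is enough to treat $\bk=(1,\ldots,1)$, since we can then merge the $r$ colours into groups of sizes $k_1,\ldots,k_t$.

Write $n=qr+n_0$ with $0\le n_0<r$. Subtracting $q$ from every $x_e$ shows that \eqref{eq:adm} is solvable with $n_0$ in place of $n$. Fix one solution for each such $n_0$ and add $q$ back. This gives a solution of \eqref{eq:adm} with $x_e=n/r+O(1)$. Put
\[
c^e=(x_e,\ldots,x_e,\,n-(r-1)x_e).
\]
For each $v$, the $r\times r$ matrix with rows $c^{e_1(v)},\ldots,c^{e_r(v)}$ has entries $n/r+O(1)$, and all its row and column sums equal $n$. Subtract every permutation matrix $\lfloor n/r!\rfloor-C_0$ times, where $C_0$ is a large constant. What remains is a nonnegative integer matrix with bounded entries and equal row and column sums. By K\"onig's theorem it is a sum of $O(1)$ permutation matrices. Let $c^v(\omega)$ be the total number of times that the matrix of $\omega$ has been used.\\
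{\em End of proof of Claim \ref{cl:type}}
\end{proof}

For each type $\bc$, let $Q_\bc$ be the distribution with density $Z_\bc/\E Z_\bc$ with respect to $P_n$. It is the law of the lift in a uniformly chosen coloured lift of type $\bc$, and can be sampled in two steps. First, independently for each $v$ and each $e$, arrange the words or colours uniformly on the $n$ copies, with counts $c^v$ or $c^e$. Then choose each $\phi_{v,e}$ independently and uniformly from the permutations that respect the colours. This gives the uniform coloured lift because the number of choices in the second step depends only on $\bc$.

\section{The second moment}
Let $m=(t-1)^2$ and $\theta=(r-1)^{-2}$. We compute the second moment for one type at a time. The divisibility conditions have then been dealt with in choosing the type, and they play no further part.

\begin{lemma}\label{lem:second}
For every sequence of central types $\bc=\bc(n)$,
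\[
\frac{\E Z_\bc^2}{(\E Z_\bc)^2}\longrightarrow\det(I-\theta B)^{-m/2}.
\]
\end{lemma}
\begin{proof}
Two colourings of type $\bc$ give each vertex of the lift a pair of words, and each edge a pair of colours. Counting these pairs gives an $\Omega\times\Omega$ matrix $N^v$ for each $v$ and a $t\times t$ matrix $N^e$ for each $e$. These form a consistent family $N$, which we call an \emph{overlap}. Both margins of $N^v$ (its vectors of row and column sums) equal $c^v$, and both margins of $N^e$ equal $c^e$.

For a nonnegative integer matrix $M$ with both margins $c$ and total $n$, put
\[
w(M)=\binom nM\Big/\binom nc^2.
\]
This is the probability that two independent uniform arrangements with counts $c$ have pair counts $M$. In particular $\sum_Mw(M)=1$. The argument for \eqref{eq:first}, applied to pairs of colourings, gives
\begin{equation}\label{eq:exact}
\frac{\E Z_\bc^2}{(\E Z_\bc)^2}=\sum_N\prod_vw(N^v)\prod_ew(N^e)^{1-|e|}.
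\end{equation}

Let $\mu$ be either $u$ or $\nu$, and suppose that $\|c/n-\mu\|_1\le n^{-2/5}$. This holds for all $c^v$ and $c^e$. Since both margins of $M$ equal $c$,
\[
2H(c/n)-H(M/n)=D(M/n\Vert\mu\otimes\mu)-2D(c/n\Vert\mu).
\]
The last term is $O(n^{-4/5})$, so
\begin{equation}\label{eq:crude}
w(M)=\exp\{-nD(M/n\Vert\mu\otimes\mu)+O(n^{1/5})\}.
\end{equation}
Thus the summand in \eqref{eq:exact} is $\exp\{-n\Phi_2(N/n)+O(n^{1/5})\}$. By \eqref{eq:Phi} and Pinsker's inequality, we lose only $\exp\{-\eta n^{1/4}/2+O(n^{1/5})\}=o(1)$ by restricting the sum to overlaps with
\begin{equation}\label{eq:window}
\|N^v/n-u\otimes u\|_1\le n^{-3/8}\qquad\text{for all }v.
\end{equation}
These also satisfy $\|N^e/n-\nu\otimes\nu\|_1\le n^{-3/8}$ for all $e$.

Let $\Lambda_q$ be the lattice of integer $q\times q$ matrices with zero row and column sums. It has rank $(q-1)^2$. We normalise Lebesgue measure on the real span of any lattice so that a fundamental cell has volume one. We use the following standard fact about Riemann sums. Let $\Lambda$ have rank $d$, and let $F$ be a constant multiple of the exponential of a negative definite quadratic form on its span. Then $n^{-d/2}\sum F(y)\to\int F$, where the sum is over any translate of $n^{-1/2}\Lambda$. This remains true if the sum is restricted to a region that contains a ball about $0$ of radius tending to infinity.

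If $\mu$ is a positive distribution on $q$ points, let $\varphi_\mu$ be the probability density on the span of $\Lambda_q$ that is proportional to
\[
\exp\Big\{-\frac12\sum_{a,b}\frac{y_{ab}^2}{\mu(a)\mu(b)}\Big\}.
\]

\begin{claim}\label{cl:local}
Let $\mu$ and $c$ be as above. Let $M$ have both margins $c$ and put $y=(M-cc\T/n)/\sqrt n$. Uniformly over $\|M/n-\mu\otimes\mu\|_1\le n^{-3/8}$,
\[
w(M)=(1+o(1))\,n^{-(q-1)^2/2}\varphi_\mu(y).
\]
\end{claim}
{\em Proof of Claim \ref{cl:local}}\\
Put $p=c/n$. Stirling's formula gives
\[
w(M)=(1+o(1))\,\kappa_\mu n^{-(q-1)^2/2}\exp\{-nD(M/n\Vert p\otimes p)\},
\]
where $\kappa_\mu>0$ depends only on $\mu$. We have $M/n=p\otimes p+y/\sqrt n$, where $\|y\|=O(n^{1/8})$ and the entries of $y$ sum to zero. By Taylor's theorem,
\[
nD(M/n\Vert p\otimes p)=\frac12\sum_{a,b}\frac{y_{ab}^2}{\mu(a)\mu(b)}+O\big(n^{-1/2}\|y\|^3+n^{-2/5}\|y\|^2\big),
\]
and the error term is $o(1)$. To identify $\kappa_\mu$, sum over $M$. The total is one, and by \eqref{eq:crude} the matrices outside the stated range contribute $o(1)$. The others give a Riemann sum over a translate of $n^{-1/2}\Lambda_q$, in a region that contains a ball about $0$ of radius of order $n^{1/8}$. Hence $\kappa_\mu$ is the normalising constant of $\varphi_\mu$.\\
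{\em End of proof of Claim \ref{cl:local}}

\begin{claim}\label{cl:onto}
The map $\pi:\Lambda_K\to(\Lambda_t)^r$ given by $\pi(y)=(y_{(1)},\ldots,y_{(r)})$ is onto.
\end{claim}
{\em Proof of Claim \ref{cl:onto}}\\
Fix $j\in[r]$. Since $r\ge3$, we can choose $j',j''$ so that $j,j',j''$ are distinct. Given letters $a\ne a'$, take a word with $a$ in position $j$ and $a'$ in position $j'$. Let $x$ be its indicator vector minus that of the word with these two letters exchanged. Then $x_{(j)}={\bf1}_a-{\bf1}_{a'}$, and $x_{(i)}=0$ for $i\notin\{j,j'\}$. Define $z$ in the same way from letters $b\ne b'$ and positions $j,j''$.

The matrix $xz\T$ lies in $\Lambda_K$, and its $i$th marginal is $x_{(i)}z_{(i)}\T$. This is zero for $i\ne j$ and equals $({\bf1}_a-{\bf1}_{a'})({\bf1}_b-{\bf1}_{b'})\T$ for $i=j$. Matrices of the latter form generate $\Lambda_t$.\\
{\em End of proof of Claim \ref{cl:onto}}

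As $(\Lambda_t)^r$ is a free abelian group, Claim \ref{cl:onto} lets us identify $\Lambda_K$ with $(\Lambda_t)^r\oplus\ker\pi$, with $\pi$ as the first projection. The normalised measure is then the product of the normalised measures on the summands.

One overlap is given by $N^v=\diag(c^v)$, $N^e=\diag(c^e)$. If we ignore nonnegativity, which follows from \eqref{eq:window} for large $n$, the overlaps therefore form a translate of the lattice $\mathcal M$ of consistent families with $y^v\in\Lambda_K$ and $y^e\in\Lambda_t$. Under our identification,
\[
\mathcal M=(\Lambda_t)^E\oplus(\ker\pi)^V.
\]
Since $\sum_e|e|=r|V|$, its rank is
\[
d=m|E|+\big((K-1)^2-rm\big)|V|=(K-1)^2|V|-m\sum_e(|e|-1).
\]
Centre and scale each $N^v$ and $N^e$ as in Claim \ref{cl:local}. This preserves consistency, so the resulting family $y$ ranges over a translate of $n^{-1/2}\mathcal M$ within the span of $\mathcal M$. In the region \eqref{eq:window}, the summand of \eqref{eq:exact} is uniformly $(1+o(1))n^{-d/2}F(y)$, where
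\[
F(y)=\prod_v\varphi_u(y^v)\prod_e\varphi_\nu(y^e)^{1-|e|}.
\]
Up to a constant factor, $F$ is the exponential of a quadratic form. If $\int F<\infty$ then this form is negative definite, and \eqref{eq:exact} converges to $\int F$. It remains to evaluate the integral.

Let $U$ be the $0/1$ matrix with a row for each incidence $(v,e)$ and a column for each edge, where row $(v,e)$ has its only one in column $e$. Then $UU\T=J_E$ and $U\T U=\diag(|e|)$. Put
\[
C=I+\theta(J_V-I),\qquad A=I+U\T(C^{-1}-I)U.
\]
The eigenvalues of $C$ are $1-\theta>0$ and $r/(r-1)$. So $C^{-1}-I\succeq-I/r$, and $A\succeq\diag(1-|e|/r)$. By \eqref{eq:sr}, $A$ is positive definite.

\begin{claim}\label{cl:integral}
$\displaystyle\int F=(\det C\,\det A)^{-m/2}$.
\end{claim}
{\em Proof of Claim \ref{cl:integral}}\\
Let $Y$ have density $\varphi_\mu$. The matrix with entries $Y_{ab}/\sqrt{\mu(a)\mu(b)}$ is a standard Gaussian vector in $(\sqrt\mu)^\perp\otimes(\sqrt\mu)^\perp$. Thus, for real functions $f,g,f',g'$,
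\begin{equation}\label{eq:cov}
\E\big[(f\T Yg)\,((f')\T Yg')\big]=\Cov_\mu(f,f')\Cov_\mu(g,g').
\end{equation}
Now let $f,f'$ be functions on $[t]$. The letters of a uniform word in $\Omega$ are exchangeable, and $\sum_jf'(\omega_j)$ is constant. Hence
\[
\Cov_u\big(f(\omega_i),f'(\omega_j)\big)=-\frac1{r-1}\Cov_\nu(f,f')\qquad\text{for }i\ne j.
\]
Fix a basis of $\Lambda_t$, and let $\Sigma$ be the $m\times m$ covariance matrix of $\varphi_\nu$ in this basis. By \eqref{eq:cov}, if $Y$ has density $\varphi_u$ then each $Y_{(j)}$ has covariance $\Sigma$, and two distinct marginals have cross-covariance $\theta\Sigma$.

Write $x=(y^e)_{e\in E}\in\mathbb R^{m|E|}$. Integrating $\prod_v\varphi_u(y^v)$ over the span of $(\ker\pi)^V$ gives the centred Gaussian density with covariance $C\otimes\Sigma$, evaluated at $(U\otimes I)x$. Multiplying by $\prod_e\varphi_\nu(y^e)^{1-|e|}$, we obtain
\[
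\int F=(\det C)^{-m/2}\big((2\pi)^m\det\Sigma\big)^{-|E|/2}\int\exp\Big\{-\frac12x\T(A\otimes\Sigma^{-1})x\Big\}\,dx.
\]
The last integral equals $((2\pi)^m\det\Sigma)^{|E|/2}(\det A)^{-m/2}$.\\
{\em End of proof of Claim \ref{cl:integral}}

The final step is a form of the Ihara--Bass identity; compare Watanabe and Fukumizu \cite{WF}. Using $\det(I+XY)=\det(I+YX)$,
\begin{align*}
\det C\,\det A&=\det C\,\det\big(I+(C^{-1}-I)J_E\big)=\det\big(C+(I-C)J_E\big)\\
&=\det\big(I-(C-I)(J_E-I)\big)=\det(I-\theta B).\qedhere
\end{align*}
\end{proof}

\section{Short cycles under the two measures}\label{sec:cycles}
The \emph{incidence graph} of a hypergraph has a node for each vertex, a node for each edge and a link for each incidence. For $\ell\ge2$, let $X_\ell$ count the cycles of length $2\ell$ in the incidence graph of $L_n(G)$. For a graph these are the $\ell$-cycles of the lift.

\begin{lemma}\label{lem:cycles}
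Fix $j\ge2$. Under $P_n$, the variables $X_2,\ldots,X_j$ converge jointly to independent Poisson variables with means $\lambda_\ell$. Under $Q_\bc$, for any sequence of central types, the same holds with means $\lambda_\ell(1+\delta_\ell)$.
\end{lemma}
\begin{proof}
Consider a graph $\Gamma$ of bounded size, with $b$ links, that is contained in the incidence graph of some $n$-lift. Under $P_n$ it is present with probability $(1+o(1))n^{-b}$.

Under $Q_\bc$, the words and colours at its nodes are asymptotically independent, with distributions $u$ and $\nu$. Given these, $\Gamma$ can be present only if the colours agree across each link. In that case its probability is $1+o(1)$ times the product over the links of $(n\nu(i))^{-1}$, where $i$ is the colour of the link. So $\Gamma$ is present with probability $(\rho(\Gamma)+o(1))n^{-b}$, where $\rho$ is bounded and is multiplicative over components.

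Suppose that $\Gamma$ is a cycle of length $2\ell$. At each vertex it uses two different positions of the word. Summing over the colours $i_1,\ldots,i_\ell$ of its edge nodes, with $i_{\ell+1}=i_1$, gives
\[
\rho(\Gamma)=\sum_{i_1,\ldots,i_\ell}\prod_{h=1}^\ell\frac{u(\omega_1=i_h,\ \omega_2=i_{h+1})}{\nu(i_h)}=\tr T^\ell,
\qquad T_{ii'}=\frac{k_{i'}-{\bf1}_{\{i=i'\}}}{r-1}.
\]
The eigenvalues of $T$ are $1$, and $-1/(r-1)$ with multiplicity $t-1$. Therefore $\rho(\Gamma)=1+\delta_\ell$.

A cycle of length $2\ell$ can be oriented and rooted at a vertex node in $2\ell$ ways. It then projects to a closed walk in the incidence graph of $G$ that never backtracks, even at the root. By \eqref{eq:B} there are $\tr B^\ell$ such walks. Each is the projection of $(1+o(1))n^{2\ell}$ possible rooted oriented cycles. So the mean of $X_\ell$ tends to $\lambda_\ell$ under $P_n$, and to $\lambda_\ell(1+\delta_\ell)$ under $Q_\bc$.

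In a joint factorial moment, the lists of disjoint cycles contribute the corresponding product of these limits, plus $o(1)$. A union of distinct cycles that are not all disjoint has more links than nodes, so such lists contribute $O(1/n)$. The method of moments completes the proof.
\end{proof}

The matrix $\theta B$ is nonnegative, and by \eqref{eq:sr} its row sums are at most $(s-1)/(r-1)<1$. Also $\tr B=0$, since distinct incidences cannot share both their vertex and their edge. Consequently
\begin{equation}\label{eq:sum}
S:=\sum_{\ell\ge2}\lambda_\ell\delta_\ell^2=\frac m2\sum_{\ell\ge1}\frac{\tr((\theta B)^\ell)}{\ell}=-\frac m2\log\det(I-\theta B)<\infty.
\end{equation}
The limit in Lemma \ref{lem:second} is therefore $e^S$.

\section{Small-subgraph conditioning and the chromatic index}
We use the method of Robinson and Wormald \cite{RW} in the form developed by Janson \cite{J}. The variables $Z_\bc/\E Z_\bc$ are all close to one function of the cycle counts, which allows us to sum over $\bc$.

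\paragraph{Proof of Theorem \ref{thm:law}.}
Fix $j\ge2$, write $X=(X_2,\ldots,X_j)$ and $\xi=(\xi_2,\ldots,\xi_j)$, and put
\[
g_j(x_2,\ldots,x_j)=\prod_{\ell=2}^j(1+\delta_\ell)^{x_\ell}e^{-\lambda_\ell\delta_\ell}.
\]
We have $S<\infty$, and $|\delta_\ell|\le1/(r-1)<1$ for $\ell\ge2$. Under these conditions the martingale $g_j(\xi)$ converges almost surely and in $L^2$ to $W$, with $\E W=1$, $\E W^2=e^S$ and $W>0$ almost surely \cite[Theorem 1]{J}.

Fix $\varepsilon>0$. Let $g$ equal $g_j$ on a finite set and vanish elsewhere. By taking $j$ and then this set large enough, we can arrange that
\[
\E(W-g(\xi))^2=e^S-\E g(\xi)^2<\varepsilon^2.
\]
The function $g_j$ is the density of the second Poisson limit in Lemma \ref{lem:cycles} with respect to the first. So, for any sequence of central types, both $\E_{Q_\bc}g(X)$ and $\E g(X)^2$ tend to $\E g(\xi)^2$. Lemma \ref{lem:second} and \eqref{eq:sum} now give
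\[
\E\left(\frac{Z_\bc}{\E Z_\bc}-g(X)\right)^2=\frac{\E Z_\bc^2}{(\E Z_\bc)^2}-2\E_{Q_\bc}g(X)+\E g(X)^2\longrightarrow e^S-\E g(\xi)^2.
\]
The sequence was arbitrary, so for large $n$ the left-hand side is less than $\varepsilon^2$ for every central type. Since $g$ is bounded, Lemma \ref{lem:central} implies that
\[
\E\left|\frac Z{\E Z}-g(X)\right|\le\sum_\bc\frac{\E Z_\bc}{\E Z}\,\E\left|\frac{Z_\bc}{\E Z_\bc}-g(X)\right|\le\varepsilon+o(1).
\]
Also $g(X)\xrightarrow{d}g(\xi)$ and $\E|W-g(\xi)|<\varepsilon$. Hence $\limsup|\E f(Z/\E Z)-\E f(W)|\le2\varepsilon$ for every bounded function $f$ with Lipschitz constant 1. This proves that $Z/\E Z\xrightarrow{d}W$.

The law $Q_n$ of the lift in a uniform $\bk$-coloured lift has density $Z/\E Z$ with respect to $P_n$. These densities are uniformly integrable, because $\E W=1$. So $P_n(\mathcal A_n)\to0$ implies $Q_n(\mathcal A_n)\to0$. The converse follows from $W>0$ and the bound $P_n(\mathcal A_n)\le P_n(Z\le\varepsilon\E Z)+Q_n(\mathcal A_n)/\varepsilon$. \qed

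\paragraph{Proof of Theorem \ref{thm:hyper}.}
Take $\bk=(1,\ldots,1)$ for factorisations and $\bk=(1,r-1)$ for perfect matchings. Part (a) follows from Theorem \ref{thm:law}.

In part (b) we have $\eta<0$. A $\bk$-colouring of $G$ gives one of every lift, so suppose that $G$ has none. Let $\bc$ be a type and put $p=\bc/n$. If every $p^v$ gave some word probability greater than $1/2$, then by consistency these words would agree on each edge. They would then define a $\bk$-colouring of $G$. It follows that $H(p^v)\ge\log2$ for some $v$. By \eqref{eq:BC},
\[
\sum_vH(p^v)-(s-1)\sum_eH(p^e)=\sum_v\Big(H(p^v)-\frac{s-1}s\sum_{j=1}^rH(p^v_{(j)})\Big)\le\eta\sum_vH(p^v)\le\eta\log2.
\]
Equation \eqref{eq:first} did not use \eqref{eq:condition}, and it now gives $\E Z\le n^{O(1)}2^{\eta n}=o(1)$. \qed

\paragraph{Proof of Theorem \ref{thm:main}.}
For $r\ge\Delta$, form an $r$-regular hypergraph $G_r$ from $G$ by adding $r-\deg(v)$ copies of the edge $\{v\}$ at each vertex $v$. A factorisation of $L_n(G_r)$ restricts to a proper $r$-edge-colouring of $L_n(G)$. Theorem \ref{thm:law} applies to $G_r$ with $s=2$ and $\bk=(1,\ldots,1)$. So $\chi'(L_n(G))\le r$ w.h.p., along the values of $n$ that are admissible for $G_r$.

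Consider the abelian group with generators $v\in V$ and relations $\sum_{v\in e}v=0$, one for each edge $e$ of $G_r$. Then $n$ is admissible exactly when $n\sum_{v\in V}v=0$ in this group. Adjacent vertices are negatives of each other. Since $G$ is connected, every vertex equals $\pm\alpha$ for a single element $\alpha$. There are three cases.
\begin{enumerate}
\item[(i)] If $G$ is not $r$-regular, then an edge of size one gives $\alpha=0$. Every $n$ is admissible.
\item[(ii)] If $G$ is $r$-regular and bipartite, then its two sides have the same size and $\sum_vv=0$. Every $n$ is admissible.
\item[(iii)] If $G$ is $r$-regular and has an odd cycle, then $2\alpha=0$ and $n\sum_vv=n|V|\alpha$. So $n$ is admissible whenever $n|V|$ is even.
\end{enumerate}
Taking $r=\Delta$ shows that $\chi'(L_n(G))=\Delta$ w.h.p., unless $G$ is regular and $n|V|$ is odd. In that case the lift is $\Delta$-regular and has no perfect matching, so $\chi'(L_n(G))\ge\Delta+1$. Case (i) with $r=\Delta+1$ gives equality w.h.p. \qed

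\appendix
\section{Proof of \eqref{eq:ent1} and \eqref{eq:ent2}}
Suppose first that $\bk=(1,\ldots,1)$, so that $\Omega$ is the set of permutations of $[r]$. The first inequality in \eqref{eq:BC} gives
\[
\sum_jD(p_{(j)}\Vert\nu)=r\log r-\sum_jH(p_{(j)})\le a_r\big(\log(r!)-H(p)\big)=a_rD(p\Vert u).
\]
For general $\bk$, fix a map $\tau:[r]\to[t]$ that takes the value $i$ exactly $k_i$ times. Then $\sigma\mapsto\tau\circ\sigma$ maps the permutations onto $\Omega$, with fibres of equal size. Let $\tilde p$ spread the mass $p(\omega)$ uniformly over the fibre of $\omega$. The relative entropy of $\tilde p$ with respect to the uniform distribution equals $D(p\Vert u)$. The map $\tau$ sends $\tilde p_{(j)}$ to $p_{(j)}$ and the uniform distribution on $[r]$ to $\nu$, and it cannot increase relative entropy. So the inequality for $\tilde p$ implies \eqref{eq:ent1} with $\gamma=a_r$.

If $\bk=(1,r-1)$, let $x_j$ be the probability that the letter 1 is in position $j$. Then $D(p\Vert u)=\log r-H(x)$, and the second inequality in \eqref{eq:BC} gives
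\[
\sum_jD(p_{(j)}\Vert\nu)=\log r+(r-1)\log\frac r{r-1}-\sum_jH(x_j,1-x_j)\le b_r\big(\log r-H(x)\big).
\]
This completes the proof of \eqref{eq:ent1}.

Inequality \eqref{eq:ent2} follows by the usual tensorisation argument. Let $(\omega,\omega')$ have distribution $p$, and write $\mathcal L(\cdot)$ and $\mathcal L(\cdot\mid\cdot)$ for laws and conditional laws. Then
\begin{align*}
\gamma D(p\Vert u\otimes u)&=\gamma D(\mathcal L(\omega)\Vert u)+\gamma\,\E D(\mathcal L(\omega'\mid\omega)\Vert u)\\
&\ge\sum_j\Big[D(\mathcal L(\omega_j)\Vert\nu)+\E D(\mathcal L(\omega'_j\mid\omega)\Vert\nu)\Big]\\
&\ge\sum_j\Big[D(\mathcal L(\omega_j)\Vert\nu)+\E D(\mathcal L(\omega'_j\mid\omega_j)\Vert\nu)\Big]
=\sum_jD(p_{(j)}\Vert\nu\otimes\nu).
\end{align*}
The two equalities are the chain rule. The first inequality is \eqref{eq:ent1}, and the second is the convexity of $D(\cdot\Vert\nu)$.

\end{document}
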